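\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Excluding a theta graph with quadratic bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theta graph $\theta_{a,b,c}$ is the union of three independent paths of lengths $a$, $b$, $c$ with the same ends. Ding and Marshall proved that every $2$-connected graph with no $\theta_{t,t,t}$ minor is obtained from a restricted plane graph by attaching graphs that have no path of length $s(t)$. Their function $s$ grows faster than exponentially. We show that the least such function is $\Theta(t^2)$, and that this remains true for $3$-connected graphs. We also extend the structure theorem to all triples $a\le b\le c$. The extension involves three bounds on path lengths, of orders $a^2$, $b^2$, and $c^2$, and each is best possible up to a constant factor.
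\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops; parallel edges are allowed. We follow \cite{Diestel} for standard terms.

The \textit{theta graph} $\theta_{a,b,c}$ is the union of three independent paths of lengths $a,b,c$ with the same two ends. A graph is \textit{$\theta_{a,b,c}$-free} if it contains no subdivision of $\theta_{a,b,c}$, or equivalently, no $\theta_{a,b,c}$ minor. Ding and Marshall \cite{DM} found the structure of $2$-connected $\theta_{t,t,t}$-free graphs. Each consists of a plane graph, in which all paths across the outer cycle are short, together with summands that have no path of length $s(t)$. Their theorem generalizes the description by Chakravarti and Robertson \cite{CR} of the triples of edges that lie in no bond. They also treated $\theta_{1,2,t}$, $\theta_{2,2,t}$, $\theta_{1,t,t}$, and $\theta_{2,t,t}$.

The proof in \cite{DM} passes through a large wheel subdivision, which is found using Ramsey's theorem and a result of Ding, Dziobiak, and Wu \cite{DDW}. The resulting $s(t)$ grows faster than exponentially, and we know of no later improvement. Recent work on long thetas, such as \cite{CMPRR}, concerns packing and covering them as induced minors.

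We prove that the correct order of $s(t)$ is $t^2$. The upper bound is the diagonal case of a theorem for all $a\le b\le c$: a $2$-connected $\theta_{a,b,c}$-free graph either has only paths of length $O(c^2)$, or has the structure above, with paths of length $O(b^2)$ in the summands attached to single edges of the outer cycle and of length $O(a^2)$ in all other summands. None of these three orders can be lowered. We do not determine the best constant factors, and for $a\le2$ the descriptions in \cite{DM} give more exact information about the shape of the graph.

In place of a wheel we use a \textit{peripheral} cycle, that is, an induced cycle whose deletion leaves a connected graph. A path of quadratic length in a $3$-connected $\theta_{t,t,t}$-free graph forces a peripheral cycle of linear length. We then take a shortest peripheral cycle among those that are sufficiently long. If it is only just long enough, then all paths have at most quadratic length. Otherwise all crossings are confined to short stretches of it, and this yields the plane graph.

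Section 2 contains the formal statements. Sections 3 and 4 collect lemmas on subdivisions and on weighted graphs. We find the peripheral cycle in Section 5 and derive a planar drawing from it in Section 6. These steps are combined for $3$-connected graphs in Section 7. Section 8 gives the lower bounds, and Section 9 finishes the proof.

\section{Statement of the main theorem}

We use the setting of \cite{DM}. Two vertices joined by at least two edges count as a $2$-connected graph. A \textit{weighted graph} has a positive integer weight $w(e)$ on each edge, and the weight of a subgraph is the sum of its edge weights. In an unweighted graph all weights are $1$. We write $\lambda(G)$ for the largest weight of a path of $G$. A \textit{theta} is a subgraph formed by three independent paths with the same ends. A weighted graph is \textit{$\theta_{a,b,c}$-free} if it has no theta whose paths have weights at least $a,b,c$, respectively. All constants hidden in asymptotic notation are absolute.

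For a vertex set $S$, an \textit{$S$-path} is a path of positive length that meets $S$ exactly in its ends. For a subgraph $H$, an \textit{$H$-path} is a $V(H)$-path with no edge in $H$.

Let $r,s\ge2$. Among the $2$-connected weighted graphs whose edges all have weight less than $r$, let $\mathcal L_{r,s}$ consist of those with no path of length $s$, and let $\mathcal M_{r,s}$ consist of those with $\lambda<s$. Thus $\mathcal M_{r,s}\subseteq\mathcal L_{r,s}$. A $2$-connected weighted plane graph with outer cycle $C$ belongs to $\mathcal P_r$ if every $C$-path has weight less than $2r$ and every edge not in $C$ has weight less than $r$. A \textit{rectangle} of such a graph is an inner facial $4$-cycle with two opposite edges in $C$.

To \textit{sum} a graph to an edge, triangle, or $4$-cycle of another graph, we identify that subgraph with a copy of it in the first graph and delete the identified edges. All other edges keep their weights. For classes $\mathcal A,\mathcal B$, let $\Psi(\mathcal A,\mathcal B,\mathcal P_r)$ consist of the $2$-connected weighted graphs obtained from a \textit{base} in $\mathcal P_r$ by
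\begin{itemize}
\item summing members of $\mathcal A$ to edges, inner facial triangles, and rectangles, and
\item summing members of $\mathcal B$ to edges of the outer cycle.
\end{itemize}
No edge of the base is used in two sums. Put $\Phi(\mathcal A,\mathcal P_r)=\Psi(\mathcal A,\mathcal A,\mathcal P_r)$.

\begin{theorem}[Ding and Marshall \cite{DM}]\label{thm:DM}
There are functions $s(t)$ and $t(r,s)$ with the following properties. Each $2$-connected $\theta_{t,t,t}$-free weighted graph lies in $\Phi(\mathcal L_{t,s(t)},\mathcal P_t)$. Each member of $\Phi(\mathcal L_{r,s},\mathcal P_r)$ is $\theta_{t,t,t}$-free for $t=t(r,s)$.
\end{theorem}

Our main theorem is the following. A parameter equal to $1$ can be raised to $2$, so the assumption $a\ge2$ is harmless.

\begin{theorem}\label{thm:main}
There is a constant $K$ such that, for all integers $2\le a\le b\le c$, every $2$-connected $\theta_{a,b,c}$-free weighted graph lies in
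\[
\mathcal M_{c,Kc^2}\ \cup\ \Psi(\mathcal M_{a,Ka^2},\mathcal M_{b,Kb^2},\mathcal P_a).
\]
On the other hand, if $s_1\le s_2\le s_3$ and all these graphs lie in $\mathcal L_{c,s_3}\cup\Psi(\mathcal L_{a,s_1},\mathcal L_{b,s_2},\mathcal P_a)$, then $s_1=\Omega(a^2)$, $s_2=\Omega(b^2)$, and $s_3=\Omega(c^2)$.
\end{theorem}

\begin{corollary}\label{cor:diag}
The least function $s(t)$ satisfying Theorem \ref{thm:DM} is $\Theta(t^2)$. The same holds if only simple, unweighted, $3$-connected graphs are considered.
\end{corollary}

\begin{proof}
Take $a=b=c=t$ in Theorem \ref{thm:main}. Every $2$-connected graph is obtained by summing a copy of itself to an edge of a $2$-cycle, so both outcomes lie in $\Phi(\mathcal L_{t,Kt^2},\mathcal P_t)$. The lower bound is Lemma \ref{lem:lower3}.
\end{proof}

The structure in Theorem \ref{thm:main} has a qualitative converse. Members of $\mathcal M_{c,Kc^2}$ are $\theta_{1,1,Kc^2}$-free. In a member of the second class, a theta either has two of its paths in one summand from $\mathcal M_{b,Kb^2}$, or uses each such summand as it would use a weighted edge of the outer cycle. By Theorem \ref{thm:DM}, these graphs are therefore $\theta_{a',b',b'}$-free, where $a'=t(a,Ka^2)$ and $b'=\max\{a',Kb^2\}$. We make no other use of Theorem \ref{thm:DM}.

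\section{Paths and subdivisions}

We identify components with their vertex sets. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$. An \textit{arc} of a cycle $C$ is a subpath of $C$, possibly a single vertex. Cycles are oriented, and $C[x,y]$ is the forward arc from $x$ to $y$. A \textit{cross} on $C$ is a pair of disjoint $C$-paths whose ends alternate around $C$. These ends divide $C$ into the four \textit{arcs of the cross}. The \textit{branches} of a subdivision are the paths that replace the edges.

Three branches of a subdivision of $K_4$ lie on different paths of a theta unless they form a cycle. In particular, any three arcs of a cross lie on different paths of a theta. We use this fact freely.

The first lemma is due to Robertson and Seymour \cite[(2.3) and (2.4)]{RS}; see also \cite[Lemmas 7.1 and 7.2]{DM}.

\begin{lemma}\label{lem:RS}
Let $C$ be a cycle of length at least four in a graph $G$. Suppose there is no cross on $C$, and $|N(X)|\ge4$ for every nonempty $X\subseteq V(G)\setminus V(C)$. Then $G$ has a plane drawing with outer cycle $C$.
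\end{lemma}

In the rest of this section $G$ is simple and $3$-connected. The next lemma goes back to Tutte \cite{Tutte63}.

\begin{lemma}\label{lem:tutte}
Let $D$ be a nonempty connected vertex set that is avoided by some $xy$-path, where $x\ne y$. Then $D$ is avoided by an induced $xy$-path $Q$ for which $G-V(Q)$ is connected.
\end{lemma}

\begin{proof}
Choose an $xy$-path $Q$ avoiding $D$ so that the component $D'$ of $G-V(Q)$ containing $D$ is as large as possible. We may take $Q$ to be induced. The neighbors of $D'$ divide $Q$ into segments. A $Q$-path avoiding $D'$ has both ends in one segment, since otherwise rerouting $Q$ along it would enlarge $D'$. So a second component of $G-V(Q)$ would have all its neighbors in one segment, and the ends of this segment would separate it from $D'$.
\end{proof}

One augmentation step in the flow proof of Menger's theorem gives the following standard fact (compare \cite{Perfect}). The first edges and last vertices survive because an augmenting path neither returns to the source nor leaves the sink.

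\begin{lemma}\label{lem:augment}
Let $X,Y$ be disjoint vertex sets with $|Y|\ge3$, and let $P_1,P_2$ be $X$--$Y$ paths that are disjoint outside $X$. Then there are three $X$--$Y$ paths, disjoint outside $X$, whose first edges include those of $P_1,P_2$ and whose last vertices include those of $P_1,P_2$.
\end{lemma}

\begin{lemma}\label{lem:spokes}
Let $P_1,P_2,P_3$ be the paths of a theta and let $e,f$ be distinct edges of $P_1$. Then $G$ contains a subdivision of $K_4$ in which $e,f$ lie on different branches and $P_2\cup P_3$ is the union of three other branches, one of which is $P_2$ or $P_3$.
\end{lemma}

\begin{proof}
Let $M$ be the subpath of $P_1$ between $e$ and $f$. Apply Lemma \ref{lem:augment} to the two remaining parts of $P_1$, with $X=V(M)$ and $Y=V(P_2\cup P_3)$. Add the three resulting paths to $M\cup P_2\cup P_3$.
\end{proof}

The last lemma of this section is a form of the theorem of Chakravarti and Robertson \cite{CR}. We include a direct proof.

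\begin{lemma}\label{lem:three}
If distinct edges $e,f,g$ do not lie on three different paths of any theta, then they form a triangle or lie on a peripheral cycle.
\end{lemma}

\begin{proof}
Take a cycle $C$ through $e,f$. If $g\notin C$, a $C$-path through $g$ leaves $e,f$ in the same arc between its ends. So we may assume $g\in C$. As $G$ is $3$-edge-connected, some $C$-path joins two components of $C\setminus\{e,f,g\}$. By Lemma \ref{lem:spokes}, the three edges lie on different branches of a subdivision of $K_4$, and these branches must form a cycle.

Hence there are a cycle $R$ through $e,f,g$ and a component $B$ of $G-V(R)$ with neighbors in all three components of $R\setminus\{e,f,g\}$. Choose them with $|B|$ maximum. The neighbors of $B$ divide $R$ into segments. Suppose an $R$-path $P$ avoids $B$ and has its ends in no common segment. Then both arcs between its ends have an interior vertex in $N(B)$. If the ends lie in one component of $R\setminus\{e,f,g\}$, rerouting along $P$ enlarges $B$. Otherwise $P$ and a path through $B$ starting in the third component form a cross with $e,f,g$ in different arcs. Both are impossible.

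It follows that every segment is a single edge, since otherwise its ends form a $2$-cut. Thus $R$ is induced. A second component of $G-V(R)$ would have three neighbors that are pairwise adjacent on $R$, which makes $R$ a triangle.
\end{proof}

\section{Weighted graphs}

All our quadratic upper bounds come from the next lemma. It is a local version of Dirac's argument relating long paths to long cycles \cite{Dirac}.

\begin{lemma}\label{lem:count}
Let $G$ be a $2$-connected weighted graph and let $S,X\subseteq V(G)$ with $|S|\ge2$. Suppose every $S$-path meeting $X$ has weight at most $m$. Then, in any path $P$, the edges with an end in $X$ have total weight at most
\[
2m\,(|X\cap S|+|N(X)|+2m+1).
\]
\end{lemma}

\begin{proof}
Every edge lies on an $S$-path, so edges with an end in $X$ have weight at most $m$. At a cost of $2m$ we may thus assume that both ends of $P$ are in $X$. Through each end that is not in $S$ choose an $S$-path, and add the vertices of these paths to $S$ to form $S'$. Then $|S'\setminus S|\le2m$.

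Cut $P$ into pieces at its vertices in $S'$. By Menger's theorem, the ends of any piece are joined to $S$ by two disjoint, possibly trivial, paths within $S'$. So each piece lies in an $S$-path, and has weight at most $m$ if it meets $X$. A piece meeting $X$ contains a vertex of $(X\cap S')\cup N(X)$, and each vertex lies in at most two pieces.
\end{proof}

For the rest of this section, let $2\le a\le b\le c$ and let $G$ be a simple $3$-connected $\theta_{a,b,c}$-free weighted graph. Call a path or cycle \textit{ample} if, for every set $Z$ of at most four vertices, it contains edge-disjoint paths $I_a,I_b,I_c$ of weights at least $a,b,c$, none of which has an interior vertex in $Z$. Call a path \textit{light} if its weight is less than $a$.

If $R$ is peripheral, then every vertex of $R$ has a neighbor in the connected graph $G-V(R)$, and every $R$-path has an interior vertex. Suppose $r$ is interior to an arc $Q$ of a cross on $R$. By joining $r$ through $G-V(R)$ to the interior of one of the two crossing paths, we get a cross in which one end of $Q$ is replaced by $r$. We call this \textit{moving an end to $r$}. The two parts of $Q$ then lie in different arcs, while the arc opposite to $Q$ and one of the arcs next to $Q$ are unchanged.

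Part (a) below adapts \cite[Lemma 5.4]{DM}, which concerns planar graphs.

\begin{lemma}\label{lem:ample}
Let $R$ be an ample peripheral cycle. \\
\indent $(a)$ Every $R$-path has weight less than $2a$, and every edge not in $R$ is light. \\
\indent $(b)$ Of any two opposite arcs of a cross on $R$, at least one is light. \\
Part $(a)$ also holds if $R$ is any ample triangle.
\end{lemma}

\begin{proof}
(a) Otherwise some $R$-path $P$ has weight at least $2a$ or has an edge of weight at least $a$. Let $Z$ consist of the ends of $P$, and take $I_b,I_c$ from the definition. They lie in the same arc between these ends, since $R\cup P$ is $\theta_{a,b,c}$-free. Choose a vertex $r$ between them on this arc, and join $r$ to the interior of $P$ through $G-V(R)$. This gives an $R$-path of weight at least $a$ from $r$ to an end of $P$, which forms a forbidden theta with $R$. The argument applies to a triangle $R$, since every component of $G-V(R)$ is then adjacent to all of $R$.

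(b) Let the arcs be $Q_1,\dots,Q_4$ in order, where $Q_1,Q_3$ are not light. Take $I_a,I_b,I_c$ for the set of the four ends. It suffices to find a cross with three arcs of weights at least $a,b,c$. If $I_b,I_c$ lie in the same arc, move an end to a vertex between them; one of $Q_1,Q_3$ is unchanged and serves as the third arc. If they lie in different arcs, we are done unless these arcs are $Q_1$ and $Q_3$ and one of them also contains $I_a$. In that case move an end to a vertex between the two paths that share an arc.
\end{proof}

Let $e_1,e_2,e_3$ be three heaviest edges of $G$, in order of nonincreasing weight, and put $(t_1,t_2,t_3,t_4)=(c,b,a,0)$. Let $j\in\{0,1,2,3\}$ be largest such that $w(e_i)\ge t_i$ for all $i\le j$. We call $e_1,\dots,e_j$ \textit{special} and call $\sigma=t_{j+1}$ the \textit{scale} of $G$. If $j\le2$, then all other edges have weight less than $\sigma$.

By Lemma \ref{lem:ample}(a), every ample peripheral cycle contains the special edges. Conversely,
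\begin{equation}\label{eq:ample}
\text{a path or cycle of length at least $9\sigma$ containing the special edges is ample.}
\end{equation}
This is clear if $j=3$. If $j\le2$, take nine edge-disjoint subpaths of length $\sigma$. At least three have neither a special edge nor an interior vertex in $Z$.

\begin{lemma}\label{lem:transfer}
Suppose $j\le2$, and obtain $w'$ from $w$ by giving each special edge weight $4\sigma$. Then $(G,w')$ is $\theta_{4\sigma,4\sigma,4\sigma}$-free.
\end{lemma}

\begin{proof}
We use the weights $w'$. Suppose all three paths of a theta $T$ have weight at least $4\sigma$. We find a theta in which the special edges lie on different paths and each remaining path has weight at least $\sigma$. This is a contradiction, as $(G,w)$ is $\theta_{a,b,c}$-free. For $j=0$ we take $T$ itself.

Let $j\ge1$. We first arrange that $e_1$ lies on one path and the other two have weight at least $2\sigma$. If $e_1\notin T$, take a $T$-path $P$ through $e_1$. If its ends lie on one path of $T$, reroute that path along $P$. Otherwise $T\cup P$ is a subdivision of $K_4$, and we use $P$, the branch opposite to $P$, and the heaviest other branch. This settles $j=1$.

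Let $j=2$, and rename the new theta $T=P_1\cup P_2\cup P_3$, with $e_1\in P_1$. We are done if $e_2\in P_2\cup P_3$. If $e_2\notin T$, take a $T$-path $P$ through $e_2$. If both its ends lie on $P_2$, or both on $P_3$, rerouting finishes the proof. If both lie on $P_1$ with $e_1$ between them, then $P_1\cup P_2\cup P$ is the required theta. If both lie on $P_1$ and $e_1$ is not between them, rerouting puts $e_2$ on $P_1$.

So either $T\cup P$ is a subdivision of $K_4$, or Lemma \ref{lem:spokes} applies to $e_1,e_2$. In both cases we have a subdivision of $K_4$ with $e_1,e_2$ on different branches and with two further branches of weight at least $\sigma$, one in $P_2$ and one in $P_3$. At most one of these forms a cycle with the branches containing $e_1,e_2$, and the other gives the required theta.
\end{proof}

\section{Unavoidable peripheral cycles}

Throughout this section $G$ is a simple $3$-connected $\theta_{t,t,t}$-free weighted graph whose edges have weight at most $t$. Our aim is the following.

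\begin{theorem}\label{thm:periph}
Either $\lambda(G)=O(t^2)$ or $G$ has a peripheral cycle of length at least $9t$.
\end{theorem}

A \textit{frame} is a subgraph of $G$ that is a subdivision of a simple $3$-connected graph. Adding to a frame $T$ a $T$-path whose ends lie on no common branch gives a frame; this is the operation of Barnette and Gr\"unbaum \cite{BG}. The same is true if we add a \textit{claw}, meaning a subdivided $K_{1,3}$ that meets $T$ exactly in its leaves, provided the leaves are not all on one branch. Indeed, either the claw can be added as two successive paths, or its leaves are three branch vertices.

Put $\tau=100t$. If $E$ is a branch of $T$, then $T-V(E)$ is connected. The component of $G-V(E)$ containing it is the \textit{main component} of $E$. A \textit{detour} of $E$ is a path that joins the ends of $E$ and avoids the main component; $E$ itself is one. We call $E$ \textit{tight} if all its detours have weight less than $2\tau$.

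Tightness is inherited in the following sense. Suppose a frame $T'$ contains a vertex of $T-V(E)$, and a tight branch $E$ of $T$ is a union of branches of $T'$. Then each such branch $E'$ is tight. For the main component of $E'$ contains both $V(E)\setminus V(E')$ and the main component of $E$, so every detour of $E'$ extends to a detour of $E$.

\begin{lemma}\label{lem:tighten}
Let $P$ be a branch of a frame $T$, and suppose $P$ has a detour of weight at least $\tau$. Obtain $T_0$ from $T$ by deleting the edges and interior vertices of $P$. Then some frame $T'\supseteq T_0$ has a tight branch of weight at least $\tau$ that is edge-disjoint from $T_0$. Moreover, $T'$ has at most six more branches than $T$, and its branch vertices in $T_0$ are those of $T$ and at most two others.
\end{lemma}

\begin{proof}
Consider triples $(Q,F,E)$, where $Q$ is a $T_0$-path joining the ends of $P$, $F$ is a frame containing $T_0\cup Q$, and $E\subseteq Q$ is a branch of $F$ of weight at least $\tau$. The given detour provides one. Choose a triple that maximizes the number of vertices of $F$ not interior to $E$.

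Suppose $E$ has a detour of weight at least $2\tau$, and substitute it for $E$ in $Q$ and $F$. It has an interior vertex, so by $3$-connectivity some path joins its interior to the rest of the frame while avoiding its ends. Adding this path divides the detour into two branches, one of weight at least $\tau$. This contradicts our choice. Hence $E$ is tight.

Now regard $F$ as a $3$-connected graph in which $E$ is a single edge, and start from the frame $T_0\cup Q$. If an end $x$ of $E$ is interior to $Q$, apply Lemma \ref{lem:augment} in $F$ with $X=\{x\}$ and $Y=V(T_0)$. This replaces $Q$ by three paths from $x$, which contain $E$ and end at the ends of $Q$ and at one more vertex. The result is a frame with at most three more branches. Treat the other end of $E$ in the same way, within the branch that now contains $E$. The final frame has $E$ as a tight branch.
\end{proof}

\begin{lemma}\label{lem:frame}
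Either $\lambda(G)=O(t^2)$ or some frame has three branches of weight at least $4t$.
\end{lemma}

\begin{proof}
Start with any subdivision $T$ of $K_4$, and perform the following step three times. Each step adds at most twelve branches, so it begins with at most thirty.

If some branch of $T$ is not tight, apply Lemma \ref{lem:tighten} to it. Otherwise $|V(T)|\le60\tau$. If all $T$-paths have weight less than $2\tau$, then Lemma \ref{lem:count}, with $S=V(T)$ and $X=V(G)$, gives $\lambda(G)=O(t^2)$. So let $P$ be a $T$-path of weight at least $2\tau$. If its ends lie on no common branch, add $P$ to $T$. If they lie on a branch $E$, then by tightness $P$ meets the main component of $E$. Thus $P$ extends to a claw whose third leaf is not on $E$, and we add this claw. Either way we create a branch of weight at least $\tau$, and we apply Lemma \ref{lem:tighten} to it.

Each step creates a new tight branch of weight at least $\tau$, and keeps every earlier tight branch, divided into at most five tight branches. After three steps there are three branches of weight at least $\tau/25=4t$.
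\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periph}]
We begin with an observation.

\smallskip
$(*)$ \textit{Let $Z$ be a cycle, and measure distance along $Z$ by weight. If a component $B$ of $G-V(Z)$ has two neighbors at distance at least $3t$, then every $Z$-path through $B$ has weight less than $2t$.}
\smallskip

Suppose such a path $P$ has weight at least $2t$. Its ends are at distance less than $t$, so one of the two given neighbors is at distance at least $t$ from both ends. Joining it to the interior of $P$ gives a $Z$-path of weight at least $t$ whose ends are at distance at least $t$. This is impossible, and $(*)$ follows.

We may assume that some frame has three branches of weight at least $4t$. By Lemma \ref{lem:three}, applied to the graph that this frame subdivides, $G$ has a cycle $C$ and a claw on $C$ whose leaves $v_1,v_2,v_3$ divide $C$ into three arcs of weight at least $4t$. Let $Y$ be the set of the other vertices of the claw. Every $C$-path between two of the $v_i$ has weight less than $t$, so $|Y|<3t$.

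Fix one of the three arcs, say $I$, with ends $x,y$. Let $v$ be the third leaf, let $A$ be the arc from $x$ to $y$ through $v$, and let $U$ be the component of $G-(V(A)\cup Y)$ containing the interior of $I$. Every neighbor of $U$ on $A$ is at distance less than $t$ from $x$ or $y$ along $A$. Otherwise a $C$-path through $U$, from this neighbor to the interior of $I$, and the $xy$-path of the claw would form a cross with three arcs of weight at least $t$. Let $x'$ be the neighbor of $U$ on $A$ farthest from $x$ among those near $x$, and define $y'$ likewise. Let $A'$ be the subpath of $A$ between $x'$ and $y'$.

The set $D=V(G)\setminus(U\cup\{x',y'\})$ is connected. Indeed, $Y\cup (V(A)\setminus\{x',y'\})$ is connected, and each component of $G-(V(A)\cup Y)$ has at least three neighbors. By Lemma \ref{lem:tutte} there is an induced $x'y'$-path $Q$, with interior in $U$, such that $G-V(Q)$ is connected. Let $C'=Q\cup A'$, and let $B$ be the component of $G-V(C')$ containing $Y$. Then $B$ contains $V(A)\setminus V(A')$, and so contains $N(U)\setminus\{x',y'\}$. As $G-V(Q)$ is connected, $B$ also contains $U\setminus V(Q)$. In particular, every interior vertex of $Q$ has a neighbor off $Q$, and all such neighbors are in $B$.

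Suppose $Q$ has length at least $9t$. The union of $B$ and the interior of $Q$ is connected and is avoided by $A'$. Lemma \ref{lem:tutte} gives an induced $x'y'$-path $Q'$ avoiding this union, with $G-V(Q')$ connected. The cycle $Q\cup Q'$ is induced. Each component of its complement is adjacent to the interior of $Q$ and hence meets $B$. So this cycle is peripheral, as required.

We may thus assume that $Q$ has length less than $9t$. Since $v,x'\in N(B)$, observation $(*)$ shows that every $V(C')$-path meeting $U$ has weight less than $2t$. Also $|U\cap V(C')|<9t$ and $|N(U)|\le|Y|+2t$. By Lemma \ref{lem:count}, the edges with an end in $U$ contribute $O(t^2)$ to the weight of any path.

The same holds for all three choices of $I$. Let $Y'=Y\cup\{v_1,v_2,v_3\}$, and let $X$ consist of the vertices that lie neither in $Y'$ nor in one of the three sets $U$. Then $X\cap V(C)=\emptyset$ and $N(X)\subseteq Y'$. A $C$-path meeting $X$ either meets $Y$, in which case $(*)$ applies, or joins two of the $v_i$. Its weight is therefore less than $2t$. By Lemma \ref{lem:count}, the edges with an end in $X$ also contribute $O(t^2)$. Finally, a path has fewer than $|Y'|$ edges with both ends in $Y'$. Hence $\lambda(G)=O(t^2)$.
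\end{proof}

\section{Planar drawings from peripheral cycles}

We return to a simple $3$-connected $\theta_{a,b,c}$-free weighted graph $G$, with $j$ special edges and scale $\sigma$. In this section we turn a peripheral cycle into the outer cycle of a base, by discarding those of its vertices near which crossings can occur.

\begin{theorem}\label{thm:flat}
Let $R$ be a shortest ample peripheral cycle of $G$. If its length is at least $\max\{4,21\sigma\}$, then $G\in\Phi(\mathcal M_{a,s},\mathcal P_a)$ with $s=O(a^2)$.
\end{theorem}

\begin{proof}
Call an arc of $R$ \textit{short} if it has weight less than $4a$ and all its edges are light. Either $R$ has length at least $21a$ or it has three edges that are not light. Hence
\begin{equation}\label{eq:short}
\text{no two short arcs together contain all vertices of $R$.}
\end{equation}

Let $B=V(G)\setminus V(R)$. A \textit{lobe} with \textit{root} $z\in B$ is a component of $G[B]-z$ whose neighbors on $R$, called its \textit{feet}, lie in a short arc. A lobe has at least two feet. We fix a minimal short arc containing them and call it the \textit{span} of the lobe.

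Suppose the root of a lobe $L$ lies in a lobe $L'$. If the root of $L'$ lies in $L$, then $L\cup L'=B$, contrary to \eqref{eq:short}. Otherwise $L\subsetneq L'$. So roots of maximal lobes lie in no lobe, and distinct maximal lobes are disjoint and nonadjacent. Obtain $G^*$ by contracting each maximal lobe into its root, and let $B^*$ be what remains of $B$. Then $G^*$ has no lobe, since one would expand to a lobe of $G$ containing a vertex of $B^*$. Every cross on $R$ in $G^*$ gives a cross in $G$ with the same ends, so Lemma \ref{lem:ample}(b) applies to it.

\medskip\noindent\textbf{Claim 1.} \textit{There is no cross on $R$ in $G^*$.}

Suppose $P_1,P_2$ form a cross with ends $x_1,\dots,x_4$ in order, where $P_1$ joins $x_1$ and $x_3$. Let $Q_i=R[x_i,x_{i+1}]$, with $x_5=x_1$. By Lemma \ref{lem:ample}(b), two consecutive arcs are light. If three are light, say $Q_1,Q_2,Q_3$, then by \eqref{eq:short} some vertex divides $Q_4$ into two parts neither of which is light, and we move an end to it. So we may assume that $Q_1,Q_2$ are light and $Q_3,Q_4$ are not.

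Let $F$ be the set of vertices that divide $R[x_3,x_1]$ into two parts neither of which is light. Then $x_4\in F$ and $R-F$ is a short arc. By \eqref{eq:short}, $|F|\ge2$. In $G^*[B^*\cup F\cup\{x_2\}]$ contract the interior of $P_1$ to a vertex $p$. Suppose one vertex $z$ meets all paths from $\{p,x_2\}$ to $F$. The path $P_2$ shows that $z\ne p$. Since $B^*$ is connected and adjacent to all of $F$, also $z\notin F\cup\{x_2\}$. But then the component of $G^*[B^*]-z$ containing the interior of $P_1$ is a lobe, which is impossible.

By Menger's theorem there are disjoint paths from $x_2$ to some $f\in F$ and from $p$ to some $f'\in F$. Extend the second along $P_1$ to $x_3$ if $f$ precedes $f'$ on $R[x_3,x_1]$, and to $x_1$ otherwise. We obtain a cross in which the two arcs between $R[x_1,x_3]$ and $F$ are opposite and not light. This contradiction proves Claim 1.

\medskip
A maximal lobe \textit{covers} the interior vertices of its span. Let $W$ be the set of vertices of $R$ that are not covered. The next claim uses the minimality of $R$, together with a system of overlapping paths of the kind introduced by Dirac \cite{Dirac}.

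\medskip\noindent\textbf{Claim 2.} \textit{No $4a$ consecutive vertices of $R$ are all covered.}

Otherwise take a minimal family $L_1,\dots,L_n$ of maximal lobes covering them. Then $n\ge2$. The union of the spans has more than $4a$ and fewer than $12a$ edges, all light, so it is an arc $I$. The complementary arc $A$ is ample by \eqref{eq:ample}. By minimality, the spans $R[x_i,y_i]$ can be numbered so that, along $I$,
\[
x_i<x_{i+1}<y_i<y_{i+1}\quad\text{and}\quad y_i\le x_{i+2}
\]
whenever these vertices are defined.

The set $B\setminus L_i$ is connected. It is adjacent to both components of $R-\{x_i,y_i\}$, since the interior of $R[x_i,y_i]$ contains a foot of $L_{i-1}$ or $L_{i+1}$. So Lemma \ref{lem:tutte} gives an induced $x_iy_i$-path $P_i$, with interior in $L_i$, such that $G-V(P_i)$ is connected. Obtain $D_1$ from $I$ by replacing $R[x_i,y_i]$ with $P_i$ for all odd $i$, and obtain $D_2$ in the same way using even $i$. Then $D_1,D_2$ are independent paths between the ends of $I$.

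The cycle $A\cup D_1$ is induced, because $R$ and the $P_i$ are induced, the lobes are nonadjacent, and the feet of each lobe lie in its span. We check that its complement is connected. Deleting the odd lobes from $B$ leaves a connected set that contains all roots and all even lobes. The interior of each odd span is adjacent to an even lobe. For odd $i$, each component of $L_i\setminus V(P_i)$ is adjacent to the root of $L_i$ or to the interior of its span. Thus $A\cup D_1$ is an ample peripheral cycle, and similarly so is $A\cup D_2$.

Now $D_1$ is an $(A\cup D_2)$-path, so $w(D_1)<2a$ by Lemma \ref{lem:ample}(a). Hence $A\cup D_1$ is shorter than $R$. This proves Claim 2.

\medskip
It follows that $|W|\ge4$ if $j\le2$. This is also true if $j=3$, since the special edges do not form a triangle and their ends are not covered. Give $W$ the cyclic order of $R$.

\medskip\noindent\textbf{Claim 3.} \textit{Let $Z$ consist of the covered vertices and the vertices in lobes. Each component of $G[Z]$ has exactly three neighbors $x,y,z$, where $x,y$ are consecutive in $W$, and $z\in B^*$ is adjacent to both in $G^*$.}

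Suppose $v$ is covered by a lobe $L$ with root $z$, and $v$ has a neighbor $u\in B^*\setminus\{z\}$ in $G^*$. The component of $G^*[B^*]-z$ containing $u$ is not a lobe, so it has a neighbor on $R$ outside the span of $L$. This gives an $R$-path from $v$ that crosses the path joining the ends of the span through $z$, contrary to Claim 1. So $z$ is the only neighbor of $v$ in $B^*$.

A neighbor of $v$ on $R$ is either covered by $L$ or a foot of $L$, so it too is adjacent to $z$ in $G^*$. Hence all vertices of a component of $R-W$ have the same unique neighbor $z\in B^*$, and $z$ is adjacent to the two vertices $x,y\in W$ that bound this component. A maximal lobe with a foot in this component has root $z$ and has its span between $x$ and $y$. A maximal lobe with no covered foot has exactly two feet, which are consecutive in $W$. Claim 3 follows.

\medskip
We deduce that $G$ has no two disjoint $W$-paths whose ends alternate. Neither path could join consecutive vertices of $W$. By Claim 3, each passage through $Z$ could therefore be replaced by an edge $zx$ or $zy$ of $G^*$, which would contradict Claim 1.

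Consider families $\mathcal U$ of nonempty, pairwise disjoint and nonadjacent subsets of $V(G)\setminus W$, each with exactly three neighbors, whose union contains $Z$. Claim 3 provides one. Choose $\mathcal U$ with the largest union, and merge members that have the same neighborhood. For $U\in\mathcal U$, every component of $G[U]$ is adjacent to all of $N(U)$, by $3$-connectivity. Obtain $G_0$ by deleting each $U\in\mathcal U$ and adding a triangle $T_U$ of new edges of weight $1$ on $N(U)$. Each component of $R-W$ lies in a single member of $\mathcal U$. Replacing the corresponding arcs by new edges turns $R$ into a cycle $C$ of $G_0$ with vertex set $W$.

There is no cross on $C$ in $G_0$. Two disjoint paths cannot both use edges of the same $T_U$, so a cross could be rerouted through the sets $U$ to give two disjoint $W$-paths of $G$ with alternating ends. Next, suppose a nonempty set $X\subseteq V(G_0)\setminus W$ has at most three neighbors in $G_0$. The union of $X$ with all members of $\mathcal U$ adjacent to it has at most three, and hence exactly three, neighbors in $G$. This contradicts the choice of $\mathcal U$.

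By Lemma \ref{lem:RS}, the simple graph underlying $G_0$ has a plane drawing with outer cycle $C$. No triangle has a vertex inside it, so the sets $N(U)$ span distinct inner faces. Draw each $T_U$ within its face, and delete those edges of the original drawing that do not represent edges of $G$. This draws $G_0$ with outer cycle $C$ and with every $T_U$ an inner facial triangle.

We check that $G_0\in\mathcal P_a$. Edges not in $C$ are light by Lemma \ref{lem:ample}(a). So it suffices to consider a $C$-path $P$ with at least three edges. If $P$ uses one or two edges of $T_U$ and $U$ misses $R$, replace them by a path through $U$, which has length at least two. If $U$ meets $R$, then $T_U$ has two vertices in $W$. In this case $P$ uses at most one edge of $T_U$, namely an end edge $zx$ with $z\in B$ and $x\in W$. Replace it by a shortest path from $z$ to $R$ within $U\cup\{z\}$. The result is an $R$-path of weight at least $w(P)$, so $w(P)<2a$.

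Finally, let $G_U$ be formed by $T_U$ and the edges of $G$ with an end in $U$. It is $2$-connected, and $G$ is obtained by summing each $G_U$ to $T_U$. All edges of $G_U$ are light, because an edge of $R$ at a covered vertex lies in a short arc. The set $U$ contains at most two components of $R-W$, since $|N(U)|=3$ and $|W|\ge4$. Thus $|U\cap V(R)|<8a$ by Claim 2. Lemma \ref{lem:count}, with $S=V(R)$, $X=U$, and $m=2a$, bounds the weight of every path of $G_U\setminus E(T_U)$ by $O(a^2)$. Hence $\lambda(G_U)=O(a^2)$.
\end{proof}

\section{$3$-connected $\theta_{a,b,c}$-free graphs}

We now combine the last two sections.

\begin{theorem}\label{thm:3conn}
Let $G$ be a simple $3$-connected $\theta_{a,b,c}$-free weighted graph with $j$ special edges and scale $\sigma$. Then one of the following holds. \\
\indent $(a)$ $G\in\Phi(\mathcal M_{a,s},\mathcal P_a)$ with $s=O(a^2)$, and if $j=0$ then $G$ has an ample peripheral cycle. \\
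\indent $(b)$ $j\le1$, and every path with no special edge has weight $O(\sigma^2)$.
\end{theorem}

\begin{proof}
Suppose first that $j=3$. If the special edges do not form a triangle, then Lemma \ref{lem:three} gives an ample peripheral cycle. Every such cycle contains the special edges, so Theorem \ref{thm:flat} gives (a). If they form a triangle, obtain $G_1$ by changing their weights to $1$. By Lemmas \ref{lem:ample}(a) and \ref{lem:count}, all edges of $G_1$ are light and $\lambda(G_1)=O(a^2)$. Summing $G_1$ to the inner triangle of a triangle with doubled edges gives $G$, so (a) holds.

Now let $j\le2$, and define $w'$ as in Lemma \ref{lem:transfer}. Apply Theorem \ref{thm:periph} to $(G,w')$ with $t=4\sigma$. Suppose it gives a peripheral cycle of length at least $36\sigma$. This cycle is ample for $w'$ and the triple $(4\sigma,4\sigma,4\sigma)$, so it contains the special edges by Lemma \ref{lem:ample}(a). By \eqref{eq:ample} it is ample for $w$ and $(a,b,c)$. Let $R$ be a shortest ample peripheral cycle in the latter sense. If its length is at least $21\sigma$, then Theorem \ref{thm:flat} gives (a). Otherwise Lemmas \ref{lem:ample}(a) and \ref{lem:count}, with $S=V(R)$, $X=V(G)$, and $m=4\sigma$, give $\lambda(G,w')=O(\sigma^2)$.

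We may therefore assume $\lambda(G,w')=O(\sigma^2)$. If $j\le1$, this is (b). If $j=2$, then $\sigma=a$, and we use a construction from \cite[Theorem 9.2]{DM}. On the three or four ends of $e_1,e_2$, take a cycle $T$ of new edges of weight $1$ that includes edges parallel to $e_1$ and $e_2$. Draw $T\cup\{e_1,e_2\}$ with $e_1,e_2$ on the outer cycle. This is a member of $\mathcal P_a$ in which $T$ is an inner facial triangle or a rectangle. Summing $(G\setminus\{e_1,e_2\})\cup T$ to it gives $G$, and (a) holds.
\end{proof}

\section{Graphs that need large summands}

Our examples are built from ladders with long rungs, a familiar source of $2$-connected graphs whose paths are much longer than their cycles. A clique will force a long path into a single summand.

\begin{lemma}\label{lem:clique}
Suppose $G$ is obtained from a $2$-connected plane base by summing graphs to edges, inner facial triangles, and rectangles. Then every $K_5$ subgraph of $G$ has a vertex outside the base, and so has all its vertices in one summand.
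\end{lemma}

\begin{proof}
Otherwise the base, together with both diagonals of every rectangle, contains $K_5$. But this graph is planar. One diagonal of each rectangle can be drawn inside that rectangle. The other diagonals are pairwise noncrossing chords of the outer cycle, so they can be drawn in the outer face.
\end{proof}

\begin{lemma}\label{lem:lower}
The second assertion of Theorem \ref{thm:main} holds.
\end{lemma}

\begin{proof}
For $m\ge1$, construct $\Gamma_m$ from $K_6$ as follows. For each edge $uv$, add new paths $uu_1\dots u_m$ and $vv_1\dots v_m$, and join each $u_i$ to $v_i$ by a new path of length $m$. The new vertices for $uv$ form a connected ladder that has a path of length at least $m^2$. A $uv$-path through this ladder has length at most $3m$. Hence all cycles of $\Gamma_m$, and all paths between vertices of the $K_6$, have length at most $18m$.

Consider any decomposition of $\Gamma_m$ as in Lemma \ref{lem:clique}. Some vertex $v$ of the $K_6$ lies in a summand and not in the base. This summand shares at most four vertices with the base. One of the five ladders adjacent to $v$ avoids these vertices and so lies in the summand. Thus some summand has a path of length $m^2$. This remains true if parallel edges are added to the $K_6$.

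If $18m<c$, then $\Gamma_m$ is $\theta_{a,b,c}$-free, so $s_3>m^2$. If $18m<b$, add an edge of weight $c$ parallel to an edge of the $K_6$. Every theta has two paths that avoid it, and these have weight less than $b$. So the graph is $\theta_{a,b,c}$-free and is not in $\mathcal L_{c,s_3}$, whence $s_2>m^2$.

If $18m<a$, add two edges of weight $c$ parallel to the same edge of the $K_6$. Every theta then has a path of weight less than $a$. The two new edges must form the outer cycle of the base, so all summands are in $\mathcal L_{a,s_1}$. Hence $s_1>m^2$.
\end{proof}

The next lemma shows that $3$-connectivity does not lower the order of $s(t)$.

\begin{lemma}\label{lem:lower3}
Let $n\ge7$ and $t\ge8n+2$. There is a simple unweighted $3$-connected $\theta_{t,t,t}$-free graph that lies in no class $\Phi(\mathcal L_{r,s},\mathcal P_r)$ with $s\le n(n-6)/5$.
\end{lemma}

\begin{proof}
Take disjoint cycles $u_1\dots u_nu_1$ and $v_1\dots v_nv_1$. Make $\{u_1,u_2,v_1,v_2\}$ a clique, and for $3\le i\le n$ join $u_i$ to $v_i$ by a new path of length $n$, called a \textit{rung}. Call this graph $H$, and obtain $G$ by adding a vertex $z$ adjacent to all others. As $H$ is $2$-connected, $G$ is $3$-connected.

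Suppose $G$ contains a subdivision of $\theta_{t,t,t}$. After deleting $z$ we still have three paths of length at least $t/2-1\ge4n$ that start at a common vertex $p$ and are otherwise disjoint. A path of $H$ that contains no whole rung has at most $2n-1$ edges outside the rungs and at most $2n-2$ edges in them. So each of the three paths contains a whole rung avoiding $p$. But two of these three rungs separate $p$ from the third in $H$, a contradiction.

Consider any decomposition of $G$. By Lemma \ref{lem:clique}, some summand $G_1$ contains $z,u_1,u_2,v_1,v_2$. Let $X$ be the set of at most four vertices that it shares with the base. At least $(n-6)/5$ consecutive rungs avoid $X$; let $L$ be the ladder they induce. If $z\notin X$, then $L\subseteq G_1-X$, since $z$ is adjacent to $L$. If $z\in X$, then one of the four disjoint paths from $\{u_1,u_2,v_1,v_2\}$ to $L$ along the two cycles avoids $X$, and again $L\subseteq G_1-X$. Thus $G_1$ has a path of length at least $n(n-6)/5$.
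\end{proof}

\section{Proving the main theorem}

It remains to pass from $3$-connected to $2$-connected graphs. A \textit{split} of a $2$-connected weighted graph $G$ is a pair $(H,J)$ of edge-disjoint subgraphs, each with an edge, that have union $G$ and exactly two common vertices $x,y$. We call $H$ and $J$ \textit{sides}. Let $\mu(J)$ be the largest weight of an $xy$-path in $J$, and obtain $H^+$ from $H$ by adding an edge $xy$ of weight $\mu(J)$. Define $\mu(H)$ and $J^+$ symmetrically. Both $H^+$ and $J^+$ are $2$-connected, and they are $\theta_{a,b,c}$-free if $G$ is.

If $G$ has at least three edges and $e$ is one of them, then $G$ arises from a graph $M$ containing $e$ by replacing each other edge $f$ with a side $J_f$, where $M$ is a triangle, or three parallel edges, or simple and $3$-connected. To see this, take the part containing $e$ in Tutte's decomposition \cite{Tutte66}, and merge edges if it is a longer cycle or a larger parallel class. We give $f$ the weight $\mu(J_f)$ and call $M$ a \textit{torso at $e$}. It is $\theta_{a,b,c}$-free if $G$ is. A $2$-cycle is its own torso.

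\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:lower}, only the first assertion remains. Let $K$ be large compared with the constants in Theorem \ref{thm:3conn}, and write $\Psi$ for $\Psi(\mathcal M_{a,Ka^2},\mathcal M_{b,Kb^2},\mathcal P_a)$. We need three observations.

(i) If $\mu(J)<r$, then all edges of $J$ have weight less than $r$. By Lemma \ref{lem:count} with $S=\{x,y\}$, the graph formed by $J$ and an edge $xy$ of weight $1$ has $\lambda\le10r^2$. Consequently, replacing any number of edges $f$ of weight less than $r$ by sides with $\mu(J_f)=w(f)$ increases $\lambda$ by at most $20r^2$. Indeed, the part of a path between its first and last old vertices corresponds to a path of the old graph, and each of the two remaining parts lies in one side.

(ii) Let $M\in\Phi(\mathcal M_{a,s},\mathcal P_a)$, with $s$ as in Theorem \ref{thm:3conn}. Replacing edges of weight less than $b$ by sides in this way gives a member of $\Psi$. For edges in summands this follows from (i). A base edge of weight less than $a$ receives a summand in $\mathcal M_{a,Ka^2}$. Any other replaced base edge lies on the outer cycle and receives a summand in $\mathcal M_{b,Kb^2}$.

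(iii) If $(H,J)$ is a split of $G$ with $\mu(H),\mu(J)\ge b$ and $H^+,J^+\in\Psi$, then $G\in\Psi$. This is the gluing step of \cite[Theorem 9.2]{DM}. The two new edges must lie on the outer cycles of the bases, and we sum the bases along them. Every path across the new outer cycle is a path across one of the old ones, and all other sums remain valid.

Let $G$ be $2$-connected and $\theta_{a,b,c}$-free. We first show, by induction on the number of edges, that
\begin{equation}\label{eq:heavy}
\text{if $G$ has an edge $e$ of weight at least $c$, then $G\in\Psi$.}
\end{equation}
Suppose some split $(H,J)$ has $e\in H$, $\mu(J)\ge b$, and at least two edges in each side. Then $\mu(H)\ge c$, so induction applies to $H^+$ and $J^+$, and (iii) gives $G\in\Psi$.

Otherwise let $M$ be a torso at $e$. Each $J_f$ is a single edge or has $\mu(J_f)<b$. If $M$ is a cycle, then $M\in\mathcal P_a$. The same holds if $M$ consists of three parallel edges and one other than $e$ has weight at least $b$, since the third then has weight less than $a$. In these cases, and when $M$ satisfies Theorem \ref{thm:3conn}(a), we apply (ii). In the remaining cases all edges of $M\setminus e$ have weight less than $b$, and $\lambda(M\setminus e)=O(b^2)$. By (i), the same is true of $G\setminus e$. So $G$ is obtained from a $2$-cycle containing $e$ by summing a member of $\mathcal M_{b,Kb^2}$ to its other edge. This proves \eqref{eq:heavy}.

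By \eqref{eq:heavy} and (iii), we may now assume that all edges have weight less than $c$ and that no split has $\mu(H),\mu(J)\ge c$. Choose a split $(H,J)$ with $\mu(J)<c$ in which $J$ has as many edges as possible. Let $M$ be a torso of $H^+$ at its new edge $e$, and put $J_e=J$. Every edge $f$ of $M$ has weight less than $c$, since otherwise the side complementary to $J_f$ would contradict the choice of $J$. If $M$ has at most three edges or satisfies Theorem \ref{thm:3conn}(b), then $G\in\mathcal M_{c,Kc^2}$ by (i).

So assume $M$ satisfies Theorem \ref{thm:3conn}(a), and let $R$ be an ample peripheral cycle of $M$. Replacing the edges of weight less than $b$ by their sides gives a member of $\Psi$, by (ii). Each remaining edge $f$ lies on $R$, by Lemma \ref{lem:ample}(a). Since $w(f)<c$, ampleness applied to the ends of $f$ gives $w(R\setminus f)\ge c$. Replace these edges by their sides one at a time. At each step $J_f^+$ is $\theta_{a,b,c}$-free and its new edge has weight at least $c$, so $J_f^+\in\Psi$ by \eqref{eq:heavy}. By (iii), each step keeps the graph in $\Psi$. Hence $G\in\Psi$.
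\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} D. W. Barnette and B. Gr\"unbaum, On Steinitz's theorem concerning convex 3-polytopes and on some properties of planar graphs, in \textit{The Many Facets of Graph Theory}, Lecture Notes in Math. 110, Springer, 1969, 27--40.

\bibitem{CR} K. Chakravarti and N. Robertson, Covering three edges with a bond in a nonseparable graph, \textit{Ann. Discrete Math.} 8 (1980), 247.

\bibitem{CMPRR} J. Czy\.zewska, T. Masa\v{r}\'ik, M. Pilipczuk, A. Reinald, and P. Rz\c{a}\.zewski, Induced Erd\H{o}s--P\'osa property for long holes, long thetas, and beyond, arXiv:2607.07697 (2026).

\bibitem{Diestel} R. Diestel, \textit{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{DDW} G. Ding, S. Dziobiak, and H. Wu, Large $W_k$- or $K_{3,t}$-minors in 3-connected graphs, \textit{J. Graph Theory} 82 (2016), 207--217.

\bibitem{DM} G. Ding and E. Marshall, Excluding a large theta graph, \textit{J. Combin. Theory Ser. B} 132 (2018), 47--79. Statement numbers refer to arXiv:1609.01221.

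\bibitem{Dirac} G. A. Dirac, Some theorems on abstract graphs, \textit{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{Perfect} H. Perfect, Applications of Menger's graph theorem, \textit{J. Math. Anal. Appl.} 22 (1968), 96--111.

\bibitem{RS} N. Robertson and P. D. Seymour, Graph minors. IX. Disjoint crossed paths, \textit{J. Combin. Theory Ser. B} 49 (1990), 40--77.

\bibitem{Tutte63} W. T. Tutte, How to draw a graph, \textit{Proc. London Math. Soc.} (3) 13 (1963), 743--767.

\bibitem{Tutte66} W. T. Tutte, \textit{Connectivity in Graphs}, University of Toronto Press, 1966.

\end{thebibliography}

\end{document}
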